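\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\psi_\varepsilon}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}

\title{Optimal and time-uniform convergence rates for the particle approximation of the Adaptive Biasing Force process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adaptive Biasing Force process solves a stochastic differential equation whose drift contains a conditional expectation. It is approximated by $N$ particles interacting through a Nadaraya--Watson estimator of bandwidth $\eps$. The known error bounds are logarithmic in $N$ and restricted to bounded time intervals.

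We prove that the mean force is approximated in the supremum norm with an error of order $\eps+\sqrt{\log(1/\eps)/(N\eps)}$, and the free energy with an error of order $\eps+1/(N\eps)$, which is $N^{-1/2}$ for $\eps=N^{-1/2}$. The initial law is arbitrary and the denominator of the estimator need not be regularized. On the torus the bounds are uniform in time, with no convexity or smallness assumption. We show that the first bound and the rate $N^{-1/2}$ are optimal.
\end{abstract}

\section*{Introduction}

Consider a molecular system with potential energy $V$, whose configuration $x=(z,y)$ consists of a reaction coordinate $z$ in the one-dimensional torus $\T$ and of the remaining degrees of freedom $y$. Its \emph{free energy} is
\[
A(z)=-\log\int e^{-V(z,y)}\dx y .
\]
The derivative $A'$, called the \emph{mean force}, is the conditional expectation of $\partial_1V$ given $z$ under the Gibbs measure. Sampling this measure is slow when $V$ has several wells. The adaptive biasing force (ABF) method \cite{DP,HC} removes the barriers in the direction $z$ by adding to the Langevin dynamics the current estimate of the mean force:
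\begin{equation}\label{abf}
\dx X_t=\big(-\nabla V(X_t)+A_t'(Z_t)e_1\big)\dx t+\sqrt2\,\dx W_t,\qquad A_t'(z)=\E[\partial_1V(X_t)\mid Z_t=z],
\end{equation}
where $X_t=(Z_t,Y_t)$. Exponential convergence of $A_t'$ to $A'$ was proved in \cite{LRS}; see also \cite{LMM}.

To simulate \eqref{abf}, one runs $N$ particles and replaces $A_t'$ by a kernel estimator $\hat A_t'$ of bandwidth $\eps$. A constant $\alpha$ may be added to the kernel to keep the denominator away from zero. Jourdain, Leli\`evre and Roux \cite{JLR} proved, for $\alpha>0$ and a square integrable initial density whose $z$-marginal is bounded from below, that
\begin{equation}\label{jlr}
\E\int_0^T\sup_z|\hat A_t'(z)-A_t'(z)|\,\dx t=\mathcal O\Big(\alpha+\sqrt\eps+\frac1{\sqrt N}e^{C/(\alpha\eps^2)}\Big).
\end{equation}
The best choice of the parameters gives a negative power of $\log N$. Arnese \cite{A} treats a larger class of conditional McKean--Vlasov equations, on the whole space and for regular initial laws. His rate, in total variation on path space, is also logarithmic, and he points out that infinite time horizons are out of reach of his method. For a different model, whose drift depends on the local value of the density, Belomestny and Morozova \cite{BM} recently obtained a polynomial rate on bounded time intervals for a histogram scheme. The long-time result of \cite{BBM} concerns a single trajectory interacting with its own past.

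In this paper we replace the right-hand side of \eqref{jlr} by
\[
\alpha+\eps+\sqrt{\frac{\log(1/\eps)}{N\eps}},
\]
and we prove that this is the exact order of the error. At positive times the bound holds for every initial law, and $\alpha=0$ is allowed. This covers the usual implementation, where all the particles start from one point. On the torus the bound is uniform in time. We also prove that the free energy and the averages of bounded observables converge faster than the mean force: they reach the Monte Carlo rate $N^{-1/2}$.

The exponential in \eqref{jlr} comes from the Lipschitz constant of the estimator. We avoid it by noting that the error on the drift always appears multiplied by the local mass of particles, which cancels the denominator. We use the mild form of the equation for the empirical measure, as is done for moderately interacting particles in \cite{FLO,ORT}, and we measure the error separately in each slab of width $\eps$. Uniformity in time follows from the familiar combination of a finite-time estimate with a contraction property of the limit (see for instance \cite{SS}). The contraction is proved below, starting from the entropy computation of \cite{LRS}.

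The main results are stated in Section \ref{s:main}. Section \ref{s:pde} deals with the nonlinear equation. The particle system is studied on bounded time intervals in Section \ref{s:fin}, and for large times in Section \ref{s:long}. Section \ref{s:opt} contains the lower bounds.

\section*{Notation}

Let $\T=\R/\mathbb Z$, $d\ge2$ and $\D=\T\times\Y$. As in \cite{JLR}, we speak of the \emph{compact case} when $\Y=\T^{d-1}$ and of the \emph{non compact case} when $\Y=\R^{d-1}$. We put $f=\partial_1V$. For a signed measure $w$ on $\D$ and a bounded function $g$, we write $w(g)=\int g\,\dx w$, and $w^g$ is the marginal on $\T$ of the measure $gw$. Convolution on $\T$ is denoted by $*$, and measures are identified with their densities.

Lebesgue norms in space are written $|\cdot|_q$, and $|w|_1$ is the total variation norm. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, where $r\ge2$. For a random signed measure we set
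\[
[w]_r=\sup_{|\phi|\le1}\|w(\phi)\|_r,
\]
the supremum being over \emph{deterministic} Borel functions. (Such suprema can be restricted to a countable class, so they are measurable in time.)

The positive constants $C,c,\kappa$ may change from line to line. They depend only on $d$, on the constant $K$ of the assumptions, and on the times $t_0,\tau,T$ when these appear and are finite. They do not depend on $N,\alpha,\eps,r$ or, unless we say so, on the initial law.

Let $G_t=e^{t\Delta}$ and let $\zeta$ be a standard normal variable. Differentiating the Gaussian kernel gives
\begin{equation}\label{grad}
|G_u\phi(z,y)|+\sqrt u\,|\nabla G_u\phi(z,y)|\le C\,\E\Big[(1+|\zeta|)\sup_{y'}|\phi(z+\sqrt{2u}\,\zeta,y')|\Big].
\end{equation}
We use three classical facts.
\begin{itemize}
\item \emph{Gr\"onwall's lemma} \cite[Section 7.1]{H}. If $u\ge0$ is integrable on $(0,T)$ and $u(t)\le mt^{-\gamma}+C\int_0^t(t-s)^{-1/2}u(s)\dx s$ with $0\le\gamma<1$, then $u(t)\le C'mt^{-\gamma}$, where $C'$ depends only on $C,\gamma,T$.
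\item \emph{Moment inequalities} \cite{BY,BLM}. A continuous martingale starting from $0$ satisfies $\|M_t\|_r^2\le Cr\|\langle M\rangle_t\|_r$. Independent centered variables $\theta_i$ bounded by $2$ satisfy $\|\sum\theta_i\|_r\le C(\sqrt{r\sum\E\theta_i^2}+r)$.
\item \emph{Gaussian bounds} \cite{MPZ}. If $b$ is a Borel drift bounded by $2K$, the transition density of $\dx X=b_t(X)\dx t+\sqrt2\dx W$ satisfies, for $0<u=t-s\le T$,
\begin{equation}\label{gauss}
cG_{cu}(x'-x)\le k_{s,t}(x,x')\le CG_{Cu}(x'-x),\qquad|\nabla_xk_{s,t}(x,x')|\le Cu^{-1/2}G_{Cu}(x'-x).
\end{equation}
Here $G_u$ also denotes the heat kernel. The bounds pass from $\R^d$ to $\D$ by periodization.
\end{itemize}

\section{Assumptions and main results}\label{s:main}

We fix $K\ge1$. The following two assumptions are in force throughout. They are implied by the corresponding assumptions of \cite{JLR}.

\begin{hyp}\label{h:V}
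$V$ is continuously differentiable on $\D$, and $\nabla V$ is bounded by $K$ and $K$-Lipschitz.
\end{hyp}

\begin{hyp}\label{h:psi}
The kernel is $\varphi=\alpha+\pe$, where $0\le\alpha\le1$, $0<\eps<1/2$, and $\pe$ is a $C^1$ probability density on $\T$, supported in $[-\eps,\eps]$, with $|\pe|_\infty\le K/\eps$ and $|\pe'|_\infty\le K/\eps^2$.
\end{hyp}

The particles $X^i=(Z^i,Y^i)$, $1\le i\le N$, solve
\begin{equation}\label{part}
\dx X^i_t=\big(-\nabla V(X^i_t)+\hat A_t'(Z^i_t)e_1\big)\dx t+\sqrt2\,\dx W^i_t,\qquad
\hat A_t'=\frac{\varphi*\mu_t^f}{\varphi*\mu_t^1},\qquad\mu_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
with the convention $0/0=0$. The Brownian motions are independent of each other and of the initial positions. The drift is bounded and Borel, so \eqref{part} has a unique strong solution \cite{V}, which is a Markov process. For $z\in[0,1]$ we set $\hat A_t(z)=\int_0^z\hat A_t'$ and $A_t(z)=\int_0^zA_t'$. In the compact case we add a constant to $V$ so that $A(0)=0$, and we set $p_\infty=e^{-V+A}$. This probability density is stationary for \eqref{abf}, with $p_\infty^1=1$ and $p_\infty^f=A'$.

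\begin{theo}[The nonlinear process]\label{t:pde}
For every initial law $\nu$, Equation \eqref{abf} has a strong solution, unique pathwise and in law. Denote by $\Phi_t\nu$ its law at time $t$. In the compact case,
\[
|\Phi_t\nu-\Phi_t\nu'|_1\le Ce^{-\kappa t}|\nu-\nu'|_1\qquad\text{for all }\nu,\nu'\text{ and }t\ge0 .
\]
\end{theo}

Well-posedness is proved under additional conditions on $\nu$ in \cite{JLR}, and for related equations in \cite{A}. We include a short proof because we need it for atomic $\nu$. Our main result is the following.

\begin{theo}[Particle approximation]\label{t:main}
Let the $X_0^i$ be i.i.d.\ with an arbitrary law $p_0$, and let $p_t=\Phi_tp_0$. Let $0<t_0<T$, where $T<\infty$ in the non compact case and $T=\infty$ is allowed in the compact case. For all $t\in[t_0,T)$ and $r\ge2$,
\begin{align}
\big\|\,|\hat A_t'-A_t'|_\infty\big\|_r&\le C\Big(\alpha+\eps+\sqrt{\frac{r+\log(1/\eps)}{N\eps}}\Big),\label{force}\\
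\big\|\,|\hat A_t-A_t|_\infty\big\|_r+[\mu_t-p_t]_r&\le C\Big(\alpha+\eps+\frac r{N\eps}\Big).\label{energy}
\end{align}
Let now $T<\infty$. If $P$ and $P^{N,k}$ are the laws of $X$ and $(X^1,\dots,X^k)$ on $[0,T]$, their relative entropy satisfies
\begin{equation}\label{path}
\Ent(P^{N,k}\mid P^{\otimes k})\le Ck\Big(\alpha+\eps+\frac1{N\eps}\Big).
\end{equation}
If moreover $p_0^1$ belongs to $L^2(\T)$ and is bounded from below by a positive constant, then, with $C$ depending also on $|p_0^1|_2$ and $\inf p_0^1$,
\begin{equation}\label{integ}
\E\int_0^T|\hat A_t'-A_t'|_\infty\,\dx t\le C\Big(\alpha+\eps+\sqrt{\frac{\log(1/\eps)}{N\eps}}\Big).
\end{equation}
\end{theo}

The hypotheses of \eqref{integ} are weaker than those of \eqref{jlr}. With $\alpha=0$, the choice $\eps=(\log N/N)^{1/3}$ gives the rate $(\log N/N)^{1/3}$ for the mean force. This is also the minimax rate for estimating a Lipschitz regression function from independent data \cite{S}. The choice $\eps=N^{-1/2}$ gives $N^{-1/2}$ in \eqref{energy}.

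The next result compares the output of the algorithm with the true free energy.

\begin{theo}[Computation of the free energy]\label{t:long}
Consider the compact case, and let the joint law of the initial positions be arbitrary. Put $\bb=\alpha+\eps^2+|\pe*A'-A'|_\infty$. For all $t\ge0$ and $r\ge2$,
\begin{align*}
\big\|\,|\hat A_t'-A'|_\infty\big\|_r&\le C\Big(e^{-\kappa t}+\bb+\sqrt{\frac{r+\log(1/\eps)}{N\eps}}\Big),\\
\big\|\,|\hat A_t-A|_\infty\big\|_r+[\mu_t-p_\infty]_r&\le C\Big(e^{-\kappa t}+\bb+\sqrt{\frac rN}+\frac r{N\eps}\Big).
\end{align*}
\end{theo}

One always has $\bb\le\alpha+C\eps$. If $\pe$ is even and $V$ is $C^3$, then $\bb=\alpha+\mathcal O(\eps^2)$. In that case, with $\alpha=0$ and after a time of order $\log N$, the mean force is computed at the rate $(\log N/N)^{2/5}$ for $\eps=(\log N/N)^{1/5}$. The free energy is computed at the rate $N^{-1/2}$ for every $\eps$ between $N^{-1/2}$ and $N^{-1/4}$.

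\begin{theo}[Optimality]\label{t:opt}
Consider the compact case and any kernel satisfying Assumption \ref{h:psi}.
\begin{itemize}
\item[(a)] Let $\omega=\alpha+\eps+\sqrt{\log(1/\eps)/(N\eps)}$. There are two fixed potentials satisfying Assumption \ref{h:V} such that, if $\omega\le c$, $t\ge1$ and the $X_0^i$ are i.i.d.\ with law $p_\infty$, one of them gives $\E|\hat A_t'-A_t'|_\infty\ge c\,\omega$.
\item[(b)] There is a fixed $t\ge1$ such that, for all $N,\alpha,\eps$, some potential satisfying Assumption \ref{h:V} and some i.i.d.\ initial condition give $\E|\hat A_t-A_t|_\infty\ge cN^{-1/2}$.
\end{itemize}
\end{theo}

We do not claim that each term in \eqref{energy} or \eqref{path} is sharp. Uniformity in time is proved only in the compact case; in the other one, Assumption \ref{h:V} does not even ensure that $A$ is finite. As in \cite{JLR}, the reaction coordinate is the first coordinate.

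\section{Uniqueness, regularity and stability for the nonlinear equation}\label{s:pde}

\subsection{Existence, uniqueness and regularity}

For $p\in L^1(\D)$, set $a[p]=|p|^f/|p|^1$ and $J[p]=(-\nabla V+a[p]e_1)p$. Then $|a[p]|\le K$ and
\begin{equation}\label{secant}
(a[q]-a[p])\,|q|^1=(|q|-|p|)^f-a[p]\,(|q|-|p|)^1 .
\end{equation}
Therefore, for almost every $z$,
\begin{equation}\label{lip}
\int_\Y|J[p]-J[q]|\,\dx y\le C\int_\Y|p-q|\,\dx y .
\end{equation}
The time marginals of any solution to \eqref{abf} have densities by Girsanov's theorem. By It\^o's formula they solve
\begin{equation}\label{mild}
p_t=G_tp_0-\int_0^t\Div G_{t-s}J[p_s]\,\dx s .
\end{equation}
By \eqref{lip} and Picard iteration, \eqref{mild} has a unique solution in $L^\infty((0,T),L^1)$, which depends measurably on $p_0$. Given this solution, the equation with the bounded drift $b_t=-\nabla V+a[p_t]e_1$ has a unique strong solution \cite{V}. Its marginals and $p$ solve the same linear mild equation, so they coincide by Gr\"onwall's lemma. This proves the first assertion of Theorem \ref{t:pde}.

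From now on we write $\rho_t=p_t^1$, $\sigma_t=p_t^f$ and $a_t=A_t'=\sigma_t/\rho_t$.

\begin{lem}\label{l:reg}
The marginal $\rho$ solves the heat equation on $\T$. For $0<t\le T$,
\[
|\rho_t'|_1+|\sigma_t'|_1\le Ct^{-1/2},\qquad|\rho_t'|_\infty+|\sigma_t'|_\infty\le Ct^{-1/2}|\rho_{t/2}|_\infty .
\]
For $\tau>0$ and all $t\ge\tau$, one has $c\le\rho_t\le C$ and $|\rho_t'|_\infty+|\sigma_t'|_\infty\le C$.
\end{lem}

\begin{proof}
The first component of $J[p_t]$ has integral $-\sigma_t+a_t\rho_t=0$ over $\Y$. This gives the heat equation, as in \cite{LRS,JLR}. Let $u_t(z)=\int|p_t(z+\ell,y)-p_t(z,y)|\dx y$. The translate of $p$ solves \eqref{mild} for the translated potential, whose gradient differs from $\nabla V$ by at most $K|\ell|$. By \eqref{lip}, for $q\in\{1,\infty\}$ and $t_1<t$,
\[
|u_t|_q\le C|\ell|(t-t_1)^{-1/2}|\rho_{t_1}|_q+C\int_{t_1}^t(t-s)^{-1/2}\big(|u_s|_q+|\ell|\,|\rho_{t_1}|_q\big)\dx s .
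\]
Gr\"onwall's lemma gives $|u_t|_q\le C|\ell|(t-t_1)^{-1/2}|\rho_{t_1}|_q$. The increments of $\rho_t$ and $\sigma_t$ are at most $K(u_t+|\ell|\rho_t)$, so the two bounds follow with $(q,t_1)=(1,0)$ and $(\infty,t/2)$. For the last assertion, restart the equation at time $t-\tau$.
\end{proof}

\subsection{Convergence to equilibrium}

The rest of this section concerns the compact case. The density $p_\infty$ is Lipschitz and bounded above and below. By the Holley--Stroock perturbation argument, the probability densities $p_\infty(z,\cdot)$ satisfy logarithmic Sobolev and Poincar\'e inequalities, uniformly in $z$. The next lemma is a version of the convergence theorem of \cite{LRS} which is uniform in the initial law.

\begin{lem}\label{l:conv}
As $t\to\infty$, $|\Phi_t\nu-p_\infty|_\infty$ tends to $0$ uniformly in $\nu$, at a speed depending only on $K$ and $d$.
\end{lem}

\begin{proof}
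By \eqref{gauss}, $p_t=\Phi_t\nu$ satisfies $c\le p_t\le C$ for $t\ge1/2$. Thus $J[p_t]$ is bounded. By \eqref{mild}, $p_t$ is bounded in $C^{1/2}$ for $t\ge1$, and $p$ is locally in $L^2_tH^1_x$. This justifies the following computation. Let $E=\int p\log(p/p_\infty)$, $I=\int|\nabla_y\log(p/p_\infty)|^2p$ and
\[
m=\frac1\rho\int_\Y p\,\partial_z\log\frac p{p_\infty}\,\dx y=\frac{\rho'}\rho+a-A' .
\]
We have $\partial_tp=\Div(p\nabla\log(p/p_\infty))-\partial_z((a-A')p)$. By the Cauchy--Schwarz inequality in $y$,
\[
E'\le-I-\int_\T m^2\rho+\int_\T(a-A')m\rho=-I-\int_\T m\rho' .
\]
For $t\ge1$ the function $m$ is bounded and $|\rho_t-1|_\infty+|\rho_t'|_\infty\le Ce^{-4\pi^2t}$. The logarithmic Sobolev inequality gives $I\ge c(E-\int\rho\log\rho)$. Hence $E'\le-cE+Ce^{-4\pi^2t}$, with $E(1)\le C$. We conclude by Pinsker's inequality and the $C^{1/2}$ bound.
\end{proof}

\subsection{A contraction estimate}

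Given a solution $p$ of \eqref{mild} and a signed measure $v$, put (in both the compact and non compact cases)
\[
\Lambda_t[v]=\pe*v^f-a_t\,\pe*v^1 .
\]
We need a contraction estimate in the weak norm $[\cdot]_r$, since empirical measures are not close to $p_t$ in total variation.

\begin{prop}\label{p:contr}
Let $p$ be a deterministic solution of \eqref{mild} and $\nu$ a random probability measure. Consider either of the following situations, where $\eps_0>0$ depends only on $K$ and $d$.
\begin{itemize}
\item[(a)] $v_t=\Phi_t\nu-p_t$.
\item[(b)] $p\equiv p_\infty$, $\eps\le\eps_0$, and $v$ is the mild solution of $\partial_tv=\Delta v-\Div(bv+p_\infty\Lambda[v]e_1)$ with $v_0=\nu-p_\infty$.
\end{itemize}
Then $[v_t]_r\le Ce^{-\kappa t}[v_0]_r$ for all $t\ge1$.
\end{prop}

\begin{proof}
In both situations $v$ has total mass zero and solves
\[
\partial_tv=\Delta v-\Div(b_tv)-\partial_z(\pi_tL_t),
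\]
where $b$ is deterministic, $\pi_t(z,\cdot)$ is a probability density, and $\pi_t\le C$ for $t\ge1/2$. In (a), \eqref{secant} gives $L_t=v_t^f-a_tv_t^1$ and $\pi_t=q_t/q_t^1$, with $q_t=\Phi_t\nu$. In (b), $L_t=\Lambda[v_t]$ and $\pi_t=p_\infty$.

\emph{Step 1: smoothing.} Let $k$ be the transition density associated with $b$. Duhamel's formula reads
\begin{equation}\label{duh}
v_t(x')=v_0\big(k_{0,t}(\cdot,x')\big)+\int_0^t\int_\D\pi_s(x)L_s(z)\,\partial_zk_{s,t}(x,x')\,\dx x\,\dx s .
\end{equation}
Let $u(t)=\sup_z(\|v_t^1(z)\|_r+\|v_t^f(z)\|_r)$, so that $\|L_t(z)\|_r\le Cu(t)$. A priori $u(t)=\mathcal O(t^{-1/2})$: in (a) this follows from the heat equation, and in (b) from \eqref{duh}, since $L$ is bounded for fixed $\eps$. Integrate \eqref{duh} in $y'$ against $1$ and against $f$. By \eqref{gauss}, for $t\le T$,
\[
u(t)\le Ct^{-1/2}[v_0]_r+C\int_0^t(t-s)^{-1/2}u(s)\dx s .
\]
Hence $u(t)\le Ct^{-1/2}[v_0]_r$. Now return to \eqref{duh} with $1\le t\le T$. For $s\le1/2$ the function $\partial_zk_{s,t}$ is bounded, and for $s\ge1/2$ the function $\pi_s$ is bounded. Thus $\|v_t(x')\|_r\le C[v_0]_r$ for all $x'$. By Minkowski's inequality,
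\begin{equation}\label{smooth}
\big\|\,|v_t|_2\big\|_r\le C[v_0]_r,\qquad1\le t\le T .
\end{equation}

\emph{Step 2: decay, for each realization of $\nu$.} Let $h=v/p_\infty$, $\tilde f=f-A'$ and $\Pi g=\int g\,p_\infty\dx y$. Denote by $|\cdot|_*$ the norm of $L^2(p_\infty)$. For $t\ge1$, $v$ is bounded and locally in $L^2_tH^1_x$, and
\[
\partial_tv=\Div(p_\infty\nabla h)-\partial_z\big(p_\infty\Pi(\tilde fh)+Q\big),\qquad Q=(a_t-A')v+\pi_tL_t-p_\infty(v^f-A'v^1).
\]
Given $\gamma>0$, we have $|Q|_2\le\gamma|h|_{H^1}$ for $t\ge T$, for a suitable choice of $T\ge1$ and $\eps_0$. In (a) this follows from Lemma \ref{l:conv}. In (b) it follows from $|\pe*g-g|_2\le\eps|g'|_2$.

Since $\partial_zp_\infty=-\tilde fp_\infty$, we have $\Pi(\tilde fh)=\Pi\partial_zh-\partial_z\Pi h$. Put $U=|\partial_z\Pi h|_2$. Testing the equation against $h$ and against $\Pi h$ gives
\begin{align*}
\tfrac12\tfrac{\dx}{\dx t}|h|_*^2&=-|\nabla_yh|_*^2-|\partial_zh-\Pi\partial_zh|_*^2-\int_\T(\partial_z\Pi h)(\Pi\partial_zh)+\int_\D Q\,\partial_zh,\\
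\tfrac12\tfrac{\dx}{\dx t}|\Pi h|_2^2&=-U^2+\int_\D Q\,\partial_z\Pi h .
\end{align*}
Now $\Pi\tilde f=0$ and $\int_\T\Pi h=0$. The Poincar\'e inequalities in $y$ and in $z$ therefore give $|\Pi\partial_zh|_2+|h|_*\le C(U+|\nabla_yh|_*)$. In particular,
\[
|h|_{H^1}^2\le C\big(U^2+|\nabla_yh|_*^2+|\partial_zh-\Pi\partial_zh|_*^2\big).
\]
Let $\mathcal E=|h|_*^2+M|\Pi h|_2^2$. Choosing first $M$ large and then $\gamma$ small, we obtain $\mathcal E'\le-c|h|_{H^1}^2\le-2\kappa\mathcal E$ for $t\ge T$. Thus $|v_t|_2\le Ce^{-\kappa(t-T)}|v_T|_2$. We conclude with \eqref{smooth}, since $[v_t]_r\le\|\,|v_t|_2\|_r$.
\end{proof}

Taking $\nu$ deterministic in (a) proves the contraction in Theorem \ref{t:pde} for $t\ge1$. For $t\le1$ it follows from \eqref{lip} and Gr\"onwall's lemma.

\section{The particle system on a bounded time interval}\label{s:fin}

In this section we consider both cases, and $p$ is any deterministic solution of \eqref{mild}. Nothing is assumed on the initial positions unless we say so. We set
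\[
w_t=\mu_t-p_t,\qquad\eta_t=\hat A_t'-A_t',\qquad F_t=b_tw_t+\eta_t\mu_te_1,\qquad\lambda=\frac r{N\eps},\qquad\delta_r=\alpha+\eps+\lambda .
\]
Note that $|\eta_t|\le2K$ and $\sqrt{r/N}\le\eps+\lambda$.

Let $\phi$ be a bounded Borel function, $t_1<t\le t_1+T$ and $\phi_s=G_{t-s}\phi$. It\^o's formula and \eqref{mild} give
\begin{equation}\label{ito}
w_t(\phi)=w_{t_1}(\phi_{t_1})+\int_{t_1}^tF_s(\nabla\phi_s)\dx s+M(\phi),\qquad M(\phi)=\frac{\sqrt2}N\sum_i\int_{t_1}^t\nabla\phi_s(X^i_s)\cdot\dx W^i_s .
\end{equation}
To justify this, stop at $t'<t$ and let $t'\uparrow t$. The convergence $\phi_{t'}(X^i_{t'})\to\phi(X^i_t)$ holds almost surely for Brownian motion, by martingale convergence, and hence for the particles, by Girsanov's theorem.

\begin{lem}\label{l:mart}
Let $S=I\times\Y$, where $I$ is an arc of $\T$, and let $|\phi|\le\one_S$. Then
\[
\|M(\phi)\|_r^2\le\frac{Cr}N\Big(\frac rN+p_t(S)+\|w_t(\one_S)\|_r+\int_{t_1}^t\|w_s(G_{t-s}\one_S)\|_r\,\dx s\Big).
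\]
In particular, $\|M(\phi)\|_r\le C(\sqrt{r/N}+r/N)$ whenever $|\phi|\le1$.
\end{lem}

\begin{proof}
The bracket of $M(\phi)$ is $Q/N$, with $Q=2\int_{t_1}^t\mu_s(|\nabla\phi_s|^2)\dx s$. Apply It\^o's formula to $\mu_s(\phi_s^2)$, and use $(\partial_s+\Delta)\phi_s^2=2|\nabla\phi_s|^2$. Since the drift is bounded, Young's inequality gives
\[
\tfrac12Q\le\mu_t(\phi^2)+C\int_{t_1}^t\mu_s(\phi_s^2)\dx s+|M'|,
\]
where the martingale $M'$ has bracket at most $4Q/N$. Thus $\|M'\|_r\le\frac14\|Q\|_r+Cr/N$. The same inequalities, stopped at $t'<t$, show that $\|Q\|_r$ is finite. Finally $\phi_s^2\le G_{t-s}\one_S$, and $p_s(G_{t-s}\one_S)=p_t(S)$ because $\rho$ solves the heat equation.
\end{proof}

\subsection{Expansion of the estimator}

Let $n=\lceil1/\eps\rceil$, so that $2\eps/3\le1/n\le\eps$. For $k$ modulo $n$, let $I_k=[k/n,(k+1)/n)$ and $S_k=I_k\times\Y$. The set $I_k^*=\bigcup_{|j|\le2}I_{k+j}$ contains the $\eps$-neighborhood of $I_k$. We identify a sequence $(\theta_k)$ with the step function equal to $\theta_k$ on $I_k$, and we put $\theta_k^*=\sum_{|j|\le2}\theta_{k+j}$. At a given positive time, which we omit, define
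\begin{align*}
\bar\rho_k&=n\,p(S_k),&\beta_k&=\alpha+\operatorname*{osc}_{I_k^*}\rho+\sup_{I_k}|\pe*\sigma-\sigma|,\\
D_k&=n\sup_{|\phi|\le\one_{S_k}}\|w(\phi)\|_r,&\xi_k&=n|w(S_k)|+\sup_{I_k}|\pe*w^1|+\sup_{I_k}|\pe*w^f| .
\end{align*}
Only $\xi$ is random. We write $\widetilde D$ for the quantity $D$ computed with $2r$ in place of $r$. By Lemma \ref{l:reg},
\begin{equation}\label{beta}
|\beta_t|_1\le\alpha+C\eps t^{-1/2},\qquad|\beta_t|_\infty\le\alpha+C\eps t^{-1/2}|\rho_{t/2}|_\infty\quad(t\le T),\qquad|\beta_t|_\infty\le\alpha+C\eps\quad(t\ge\tau).
\end{equation}

Since $\rho$ may be very small, quadratic errors will be measured with the function
\[
H(x,\rho)=\frac{x^2}{x+\rho},\qquad\tfrac12\min(x,x^2/\rho)\le H(x,\rho)\le\min(x,x^2/\rho),\qquad x\ge0,\ \rho>0 .
\]
It is jointly convex, increasing in $x$ and $1$-Lipschitz in each variable. It satisfies $H(mx,\rho)\le\max(m,m^2)H(x,\rho)$ for $m\ge0$.

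\begin{lem}\label{l:exp}
Let $\Lambda=\Lambda[w]$, and let $R=\eta\mu-\Lambda p/\bar\rho$.
\begin{itemize}
\item[(a)] $\|\xi_k\|_r\le CD_k^*$ and $(\bar\rho_k+n\mu(S_k))\sup_{I_k}|\eta|\le C(\xi_k+\beta_k)$.
\item[(b)] $|\bar\rho_k\eta-\Lambda|\le C(\beta_k+H(\xi_k,\bar\rho_k))$ on $I_k$.
\item[(c)] $[R]_r\le C|\beta+H(\widetilde D^*,\bar\rho)|_1$, and $[\Lambda[v]p/\bar\rho]_r\le C[v]_r$ for every random signed measure $v$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g\in\{1,f\}$ and $\theta=\pe*w^g$. By Assumption \ref{h:psi},
\begin{equation}\label{theta}
\|\theta(z)\|_r+\eps\|\theta'(z)\|_r\le CD_k^*\qquad\text{for }z\in I_k .
\end{equation}
Since $\sup_{I_k}|\theta|\le|\theta(k/n)|+\int_{I_k}|\theta'|$, we get $\|\xi_k\|_r\le CD_k^*$.

Let $\hat\rho=\varphi*\mu^1$. The identity
\[
\hat\rho\,\eta=\Lambda+\alpha(\mu(f)-a)+(\pe*\sigma-\sigma)-a(\pe*\rho-\rho)
\]
holds everywhere, even where $\hat\rho=0$. On $I_k$ we have $|\hat\rho-\bar\rho_k|\le\xi_k+\beta_k$, so that
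\begin{equation}\label{key}
|\bar\rho_k\eta-\Lambda|\le C\beta_k+|\eta|\,\xi_k .
\end{equation}
As $|\Lambda|\le C\xi_k$, $|\eta|\le2K$ and $n\mu(S_k)\le\bar\rho_k+\xi_k$, this proves (a). Inserting $|\eta|\le C\min(1,(\xi_k+\beta_k)/\bar\rho_k)$ in \eqref{key} proves (b).

For (c), let $|\chi|\le1$ and $\chi_k=\chi\one_{S_k}$. It is enough to show that
\begin{equation}\label{Rk}
n\|R(\chi_k)\|_r\le C\big(\beta_k+H(\widetilde D_k^*,\bar\rho_k)\big).
\end{equation}
If $\widetilde D_k^*\ge\bar\rho_k$, this follows from (a), because $n|R(\chi_k)|\le C(\xi_k+\beta_k)$ and $\widetilde D_k^*\le2H(\widetilde D_k^*,\bar\rho_k)$. If $\widetilde D_k^*<\bar\rho_k$, write
\[
R(\chi_k)=\bar\rho_k^{-1}\mu\big((\bar\rho_k\eta-\Lambda)\chi_k\big)+\bar\rho_k^{-1}w(\Lambda\chi_k).
\]
By (b), $n$ times the first term is at most
\[
C(1+\xi_k/\bar\rho_k)\big(\beta_k+H(\xi_k,\bar\rho_k)\big)\le C\big(\beta_k+\beta_k\xi_k/\bar\rho_k+\xi_k^2/\bar\rho_k\big).
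\]
Its $L^r$ norm is at most $C(\beta_k+(\widetilde D_k^*)^2/\bar\rho_k)$. For the second term, with $\theta$ as above,
\[
w(\theta\chi_k)=\theta(k/n)\,w(\chi_k)+\int_{I_k}\theta'(u)\,w(\chi_k\one_{\{z>u\}})\,\dx u .
\]
H\"older's inequality and \eqref{theta} with exponent $2r$ give $n\|w(\theta\chi_k)\|_r\le C(\widetilde D_k^*)^2$. The same holds with $a\chi_k$ in place of $\chi_k$. Hence $n\|w(\Lambda\chi_k)\|_r\le C(\widetilde D_k^*)^2$, and \eqref{Rk} follows.

Finally, the deterministic function $m=p^\chi/\bar\rho$ satisfies $\int_{I_k}|m|\le1/n$ for each $k$. Therefore $\int\Lambda[v]\,m\,\dx z=v(\Theta)$, where $\Theta(z,y)=\int\pe(u-z)(f(z,y)-a(u))m(u)\dx u$ is deterministic and bounded by $C$.
\end{proof}

\subsection{Weak error}

Let $\upsilon$ be uniform on $[-4,4]$ and independent of $\zeta$. For a function $\theta\ge0$ on $\T$, set
\[
\K_u\theta(z)=\E\big[(1+|\zeta|)\,\theta(z+\sqrt{2u}\,\zeta+\eps\upsilon)\big].
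\]

\begin{lem}\label{l:volt}
Let $t_1<t\le t_1+T$, and let $\mathcal I_t$ be equal to $n\sup_{|\phi|\le\one_{S_k}}\|w_{t_1}(G_{t-t_1}\phi)\|_r$ on $I_k$. Then, everywhere on $\T$,
\[
D_t\le C\Big(\mathcal I_t+\sqrt{\lambda\bar\rho_t}+\lambda+\int_{t_1}^t(t-s)^{-1/2}\K_{t-s}(D_s+\beta_s)\,\dx s\Big).
\]
\end{lem}

\begin{proof}
Let $|\phi|\le\one_{S_k}$ and $z\in I_k$. By \eqref{grad}, for $z''\in I_l^*$,
\[
\sup_{S_l}\big(|G_u\phi|+\sqrt u\,|\nabla G_u\phi|\big)\le C\,\E\big[(1+|\zeta|)\one\{\operatorname{dist}(z''+\sqrt{2u}\,\zeta,z)\le4\eps\}\big].
\]
Integrating in $z''$, we get for every nonnegative sequence $\theta$
\[
\sum_l\theta_l^*\sup_{S_l}\big(|G_u\phi|+\sqrt u\,|\nabla G_u\phi|\big)\le C\K_u\theta(z).
\]
By Lemma \ref{l:exp}(a), $n\|F(\chi)\|_r\le C(D_l^*+\beta_l)$ whenever $|\chi|\le\one_{S_l}$. Summing over the slabs, we obtain
\[
n\|F_s(\nabla\phi_s)\|_r\le C(t-s)^{-1/2}\K_{t-s}(D_s+\beta_s)(z),\qquad n\|w_s(G_{t-s}\one_{S_k})\|_r\le C\K_{t-s}D_s(z).
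\]
Lemma \ref{l:mart} then gives, at the point $z$,
\[
n\|M(\phi)\|_r\le C\sqrt\lambda\,\Big(\lambda+\bar\rho_t+D_t+\int_{t_1}^t\K_{t-s}D_s\dx s\Big)^{1/2}
\le\tfrac12D_t+C\Big(\sqrt{\lambda\bar\rho_t}+\lambda+\int_{t_1}^t\K_{t-s}D_s\dx s\Big).
\]
Insert these bounds in \eqref{ito} and take the supremum over $\phi$. The term $\frac12D_t$ can be absorbed, since $D_t\le2n$.
\end{proof}

\begin{prop}\label{p:weak}
Assume that the initial positions are independent, possibly deterministic, and that $p_0=\E\mu_0$. For $0<t\le T$,
\[
|H(D_t^*,\bar\rho_t)|_1\le C(\alpha+\lambda+\eps t^{-1/2}),\qquad[w_t]_r\le C\delta_r .
\]
\end{prop}

\begin{proof}
Take $t_1=0$. If $|\phi|\le\one_{S_k}$, then $p_0((G_t\phi)^2)\le p_t(S_k)$. The moment inequality for independent variables gives
\begin{equation}\label{init}
\mathcal I_t\le C\big(\sqrt{\lambda\bar\rho_t}+\lambda\big),\qquad[w_0]_r\le C(\sqrt{r/N}+r/N)\le C\delta_r .
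\end{equation}

Let $\mathcal H(t)=|H(D_t,\rho_t)|_1$. The heat equation says that $\rho_t(z)=\E\rho_s(z+\sqrt{2u}\,\zeta)$, with $u=t-s$. By Jensen's inequality,
\[
H\big(\K_u\theta(z),\rho_t(z)\big)\le\E\Big[(1+|\zeta|)^2H\big(\theta(z+\sqrt{2u}\,\zeta+\eps\upsilon),\rho_s(z+\sqrt{2u}\,\zeta)\big)\Big].
\]
Integrate in $z$ and use the Lipschitz property of $H$ in $\rho$:
\[
|H(\K_{t-s}\theta,\rho_t)|_1\le C\big(|H(\theta,\rho_s)|_1+\eps|\rho_s'|_1\big).
\]
Also $H(\sqrt{\lambda\bar\rho_t},\rho_t)\le\lambda+|\bar\rho_t-\rho_t|$. Now apply $H(\cdot,\rho_t)$ to the inequality of Lemma \ref{l:volt}, and use Jensen's inequality for the probability measure $(t-s)^{-1/2}\dx s/(2\sqrt t)$. With Lemma \ref{l:reg} and \eqref{beta}, we get
\[
\mathcal H(t)\le C(\lambda+\eps t^{-1/2})+C\int_0^t(t-s)^{-1/2}\big(\mathcal H(s)+\alpha+\eps s^{-1/2}\big)\dx s .
\]
Hence $\mathcal H(t)\le C(\alpha+\lambda+\eps t^{-1/2})$. The first assertion follows, because $|\bar\rho_t(\cdot+j/n)-\rho_t|_1\le C\eps t^{-1/2}$ for $|j|\le2$.

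We use this assertion with exponent $2r$ in Lemma \ref{l:exp}(c). It gives $[F_s]_r\le C([w_s]_r+\alpha+\lambda+\eps s^{-1/2})$. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\dx s=\pi$, Equation \eqref{ito}, Lemma \ref{l:mart} and \eqref{init} yield
\[
[w_t]_r\le C\delta_r+C\int_0^t(t-s)^{-1/2}[w_s]_r\,\dx s .
\]
Gr\"onwall's lemma concludes.
\end{proof}

\subsection{Error on the mean force and on the free energy}

The next proposition turns a weak estimate into estimates in the supremum norm. Its constants do not depend on $t$.

\begin{prop}\label{p:sup}
Let $0<\tau\le1$, $t\ge2\tau$, $r\ge4$ and $\lambda\le1$. Set
\[
B=\sup_{t-\tau\le s\le t}|\beta_s|_\infty,\qquad\Gamma=B+\sqrt{r/N}+\lambda+\sup_{t-\tau\le s\le t}[w_s]_{2r}.
\]
For $s\in[t-\tau/2,t]$,
\begin{equation}\label{Dsup}
|\widetilde D_s|_\infty\le C(\Gamma+\sqrt\lambda),\qquad[R_s]_r\le C(B+\lambda+\Gamma^2).
\end{equation}
Moreover,
\[
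\big\|\,|\eta_t|_\infty\big\|_r\le C\eps^{-1/r}(\Gamma+\sqrt\lambda),\qquad\big\|\,|\hat A_t-A_t|_\infty\big\|_r\le C\Gamma .
\]
\end{prop}

\begin{proof}
On $[t-\tau,t]$ we have $c\le\rho_s\le C$; also $\Gamma\le C$. Apply Lemma \ref{l:volt} with exponent $2r$ and $t_1=t-\tau$. For $|\phi|\le\one_{S_k}$ and $u\le1$ we have $n|G_u\phi|_\infty\le Cu^{-1/2}$, so $\mathcal I_s\le C(s-t_1)^{-1/2}\Gamma$. Since $|\K_u\theta|_\infty\le2|\theta|_\infty$, Gr\"onwall's lemma gives the first bound in \eqref{Dsup}. Lemma \ref{l:exp}(c) gives the second. The bound on $\eta_t$ follows from Lemma \ref{l:exp}(a) and from $\|\max_k\xi_k\|_r\le n^{1/r}\max_k\|\xi_k\|_r$.

We turn to the free energy. Let $L(z)=\int_0^z\Lambda_t[w_t]/\bar\rho_t$. By Lemma \ref{l:exp}(b), $|\hat A_t-A_t-L|_\infty\le C|\beta_t+\xi_t^2|_1$, whose $L^r$ norm is at most $C(B+\lambda+\Gamma^2)\le C\Gamma$. It remains to bound $L$.

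We claim that if $I$ is an arc of length $\ell\ge\eps$, $S=I\times\Y$ and $|\phi|\le\one_S$, then
\begin{equation}\label{arc}
\|w_t(\phi)\|_r\le C\Gamma\sqrt\ell .
\end{equation}
Use \eqref{ito} with $t_1=t-\tau/2$. By \eqref{grad},
\[
|G_u\phi|_\infty+\sqrt u\,|\nabla G_u\phi|_\infty\le C\min(1,\ell u^{-1/2})\le C\sqrt\ell\,u^{-1/4}.
\]
By \eqref{Dsup} and Lemma \ref{l:exp}(c), $[F_s]_r\le C\Gamma$. So the first two terms in \eqref{ito} satisfy \eqref{arc}. Next, $G_u\one_S$ is an average of translates of $\one_S$, each of which meets at most $Cn\ell$ slabs. Hence $\|w_s(G_u\one_S)\|_r\le C\ell|D_s|_\infty\le C\ell$. As $r/N=\lambda\eps\le\ell$, Lemma \ref{l:mart} gives $\|M(\phi)\|_r\le C\sqrt{\ell r/N}$. This proves \eqref{arc}.

For $z'-z=\ell>0$, we have $L(z')-L(z)=w_t(\Theta)$, where $\Theta$ is deterministic, bounded by $C\min(1,\ell/\eps)$, and supported over an arc of length at most $\ell+2\eps$. By \eqref{arc}, $\|L(z')-L(z)\|_r\le C\Gamma\sqrt\ell$ for all $\ell$. Since $L$ is continuous and $L(0)=0$, summing the largest increments at each dyadic level gives
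\[
\big\|\,|L|_\infty\big\|_r\le C\Gamma\sum_{j\ge0}2^{j/r}2^{-j/2}\le C\Gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $T<\infty$]
All the errors in \eqref{force} and \eqref{energy} are bounded by a constant, so we may assume $r\ge4$ and $\lambda\le1$. Take $\tau=\min(1,t_0/2)$. By Proposition \ref{p:weak} and \eqref{beta}, $\Gamma\le C\delta_r$. Proposition \ref{p:sup} gives \eqref{energy}. Applied with $r+\log(1/\eps)$ in place of $r$, for which $\eps^{-1/r}\le e$, it gives \eqref{force}.

By Girsanov's theorem, $\Ent(P^{N,N}\mid P^{\otimes N})=\frac N4\int_0^T\E\mu_t(\eta_t^2)\dx t$. Lemma \ref{l:exp}(a) and the bound $|\eta|\le2K$ give $\mu(\eta^2)\le C|\beta+H(\xi,\bar\rho)|_1$. With $r=2$ we have $\E H(\xi_k,\bar\rho_k)\le CH(D_k^*,\bar\rho_k)$. By Proposition \ref{p:weak}, the entropy is therefore at most $CN\delta_2$. Exchangeability and superadditivity of the entropy with respect to a product measure give \eqref{path}.

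Under the hypotheses of \eqref{integ}, $c\le\rho_t\le Ct^{-1/4}$, so $|\beta_t|_\infty\le\alpha+C\eps t^{-3/4}$. Take $r=\max(2,\log(1/\eps))$; we may again assume $\lambda\le1$. Lemma \ref{l:volt} with $t_1=0$, together with \eqref{init} and Gr\"onwall's lemma, gives $|D_t|_\infty\le C(\alpha+\eps+\sqrt\lambda)t^{-1/4}$. By Lemma \ref{l:exp}(a), $\E|\eta_t|_\infty\le C(\alpha+\eps+\sqrt\lambda)t^{-3/4}$, which we integrate in time.
\end{proof}

\section{Long-time behavior of the particle system}\label{s:long}

We are now in the compact case. Fix $T\ge1$ such that the factor $Ce^{-\kappa T}$ in Proposition \ref{p:contr} is at most $1/2$. It depends only on $K$ and $d$.

\begin{prop}\label{p:step}
For every solution $p$ of \eqref{mild}, every law of the initial positions and every $t\ge0$,
\[
[w_{t+T}]_r\le\tfrac12[w_t]_r+C\delta_r .
\]
\end{prop}

\begin{proof}
Write $w_{t+T}=(\mu_{t+T}-\Phi_T\mu_t)+(\Phi_T\mu_t-\Phi_Tp_t)$. Conditionally on the past up to time $t$, the particles start from a deterministic configuration with empirical measure $\mu_t$. The constant in Proposition \ref{p:weak} does not depend on this configuration, so $[\mu_{t+T}-\Phi_T\mu_t]_r\le C\delta_r$. The second term is bounded by Proposition \ref{p:contr}(a).
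\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} with infinite horizon]
Propositions \ref{p:weak} and \ref{p:step} give $\sup_{t\ge0}[w_t]_r\le C\delta_r$. We conclude with \eqref{beta} and Proposition \ref{p:sup}, as for a finite horizon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:long}]
Take $p\equiv p_\infty$. Then $\rho=\bar\rho=1$, $\sigma=A'$ and $|\beta|_\infty\le\bb\le\alpha+C\eps$. We may assume $t\ge3$, $r\ge4$, $\lambda\le1$ and $\eps\le\eps_0$. Since $[w_t]_r\le2$, Proposition \ref{p:step} gives $[w_t]_r\le C(e^{-\kappa t}+\delta_r)$ for every exponent $r$. In \eqref{Dsup}, with $\tau=1$, this first estimate appears squared. Therefore
\[
[R_s]_r\le C(e^{-\kappa s}+\bb+\lambda),\qquad s\ge2 .
\]

Let $\mathcal Bv=bv+p_\infty\Lambda[v]e_1$. Then $F=\mathcal Bw+Re_1$, and $[\mathcal Bv]_r\le C[v]_r$ by Lemma \ref{l:exp}(c). For $t_1\ge2$, let $v$ solve $\partial_tv=\Delta v-\Div\mathcal Bv$ with $v_{t_1}=w_{t_1}$. By \eqref{ito} and Lemma \ref{l:mart}, for $t_1\le t\le t_1+T$,
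\[
[w_t-v_t]_r\le C\sqrt{r/N}+C\int_{t_1}^t(t-s)^{-1/2}\big([w_s-v_s]_r+[R_s]_r\big)\dx s .
\]
Gr\"onwall's lemma and Proposition \ref{p:contr}(b) give
\[
[w_{t_1+T}]_r\le\tfrac12[w_{t_1}]_r+C\big(e^{-\kappa t_1}+\bb+\sqrt{r/N}+\lambda\big).
\]
By iteration, and after decreasing $\kappa$, we get $[w_t]_r\le C(e^{-\kappa t}+\bb+\sqrt{r/N}+\lambda)$. The same bound then holds for $\Gamma$. Proposition \ref{p:sup}, used with the exponents $r$ and $r+\log(1/\eps)$, concludes.
\end{proof}

\section{Optimality of the rates}\label{s:opt}

We prove Theorem \ref{t:opt}. Let $|z|$ be the distance from $z$ to $0$ in $\T$. We use two potentials. The first, $V_1$, depends only on $z$, with $V_1'(z)=|z|-1/4$. The second, $V_2$, is any smooth potential whose first and second derivatives have norm at most $K/2$, and such that $\partial_1V_2$ is not a function of $z$ alone.

\subsection{The mean force}

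Here $p\equiv p_\infty$, $t\ge1$ and $\omega$ is small. Put $\lambda_0=\log(1/\eps)/(N\eps)$ and $\Xi=\max_k\xi_k$, taken at time $t$. The previous sections, with $r=\max(4,\log(1/\eps))$ and $\tau=1/2$, give
\begin{equation}\label{apriori}
\sup_{t-1/4\le s\le t}|D_s|_\infty+\|\Xi\|_2+\big\|\,|\eta_t|_\infty\big\|_2\le C\omega .
\end{equation}
Note also that $\varphi*\mu_t^1\le2+\Xi$.

\emph{The bias.} For $V_1$ we have $A'=V_1'$, so that $\eta_t(0)\,\varphi*\mu_t^1(0)=\mu_t(g)$, with $g(x)=\varphi(-z)|z|\ge0$. Since $\pe\le K/\eps$, we have $p_\infty(g)\ge\alpha/4+\eps/(4K)$. By \eqref{apriori}, $\|w_t(g)\|_2\le C(\alpha+\eps)\omega$. Chebyshev's inequality shows that $\eta_t(0)\ge c(\alpha+\eps)$ with probability at least $1/2$. Thus
\begin{equation}\label{low1}
\E|\eta_t|_\infty\ge c(\alpha+\eps)\qquad\text{for }V_1 .
\end{equation}

\emph{The fluctuations.} For $V_2$, there are an arc $I$ and a ball $\mathcal O\subset\Y$ such that $|f(z,y)-A'(z')|\ge c$ for $z,z'$ in a neighborhood of $I$ and $y$ in a neighborhood of the closure of $\mathcal O$. Choose $z_1,\dots,z_m\in I$ at mutual distances at least $10\eps$, with $m\ge c/\eps$. Let $\phi_j(x)=\pe(z_j-z)(f(x)-A'(z_j))$. Then $|\mu_t(\phi_j)|\le(2+\Xi)|\eta_t|_\infty+C\alpha$.

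Let $s=t-\eps^2$ and $\tilde X^i=X^i_s+\sqrt2(W^i_t-W^i_s)$. We have $|\tilde X^i-X^i_t|\le C\eps^2$, and $\phi_j$ is $C\eps^{-2}$-Lipschitz. Hence $|\phi_j(\tilde X^i)-\phi_j(X^i_t)|\le C\one\{|Z^i_t-z_j|\le2\eps\}$, whose average over $i$ is at most $C\eps(1+\Xi)$. With \eqref{apriori}, we obtain
\begin{equation}\label{Sigma}
\Sigma:=\E\max_j\Big|\frac1N\sum_i\phi_j(\tilde X^i)\Big|\le2\,\E|\eta_t|_\infty+C(\alpha+\eps+\omega^2).
\end{equation}
Given the past up to time $s$, the $\tilde X^i$ are independent. Let $(\check X^i)$ be a conditionally independent copy, and let $(\varsigma_i)$ be independent random signs. By symmetrization,
\[
2N\Sigma\ge\E\max_j\Big|\sum_i\varsigma_i\big(\phi_j(\tilde X^i)-\phi_j(\check X^i)\big)\Big| .
\]
Let $\mathcal J_j$ be the set of indices $i$ such that $|\phi_j(\tilde X^i)|\ge c/\eps$ and $2\eps\le|\check Z^i-z_j|\le3\eps$. These sets are disjoint. An index $i\in\mathcal J_j$ contributes only to the $j$-th sum, with a coefficient of modulus at least $c/\eps$. Average over the signs outside $\bigcup_j\mathcal J_j$, and apply the contraction principle for random signs. This gives
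\[
\Sigma\ge\frac c{N\eps}\,\E\max_j\Big|\sum_{i\in\mathcal J_j}\varsigma_i\Big| .
\]

The set $\{\pe\ge1/(4\eps)\}$ has measure at least $\eps/(2K)$. Therefore a particle with $X^i_s\in[z_j-\eps,z_j+\eps]\times\mathcal O$ belongs to $\mathcal J_j$ with conditional probability at least $c$, independently of the others. By \eqref{apriori}, the proportion of such particles is at least $c\eps$, up to an error at most $C\eps\omega$ in $L^2$. Since $\omega$ is small and $N\eps\ge\omega^{-2}$, Chebyshev's inequality gives $\mathbb P(|\mathcal J_j|\ge cN\eps)\ge3/4$. So, with probability at least $1/2$, at least half of the sets $\mathcal J_j$ have at least $cN\eps$ elements.

A sum of at least $q$ random signs exceeds $x\sqrt q$ with probability at least $e^{-Cx^2}$, for $1\le x\le c\sqrt q$. We take $q=\lceil cN\eps\rceil$ and $x=c\sqrt{\log(1/\eps)}$, which is allowed since $\eps$ and $\lambda_0$ are small. The sums being conditionally independent, we get $\Sigma\ge c\sqrt{\lambda_0}$. Since $\omega^2\le C(\alpha+\eps+\lambda_0)$ and $\lambda_0$ is small, \eqref{Sigma} yields
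\begin{equation}\label{low2}
\E|\eta_t|_\infty\ge c\sqrt{\lambda_0}-C(\alpha+\eps)\qquad\text{for }V_2 .
\end{equation}
A convex combination of \eqref{low1} and \eqref{low2} proves (a).

\subsection{The free energy}

We use Le Cam's two-point method. Let $p_\infty$ be the equilibrium for $V_2$. Since $\partial_zp_\infty=-(f-A')p_\infty$ is not identically zero, there is a smooth function $U(y)$ such that $\Pi U$ is not constant. For small $\theta>0$, the potential $V_2+\theta U$ satisfies Assumption \ref{h:V}. Let $A^\theta$ be its free energy, normalized by $A^\theta(0)=0$. The derivative of $A^\theta$ at $\theta=0$ is $\Pi U-\Pi U(0)$, so $|A^\theta-A|_\infty\ge3c_0\theta$ for some $c_0>0$.

Start both nonlinear processes from $p_\infty$. For $V_2$ we have $A_t=A$. For $V_2+\theta U$, the initial law is at distance at most $C\theta$ from the equilibrium. By Theorem \ref{t:pde} and \eqref{secant}, $|A_t^\theta-A^\theta|_\infty\le Ce^{-\kappa t}\theta$. We can thus fix $t\ge1$ such that $|A_t^\theta-A_t|_\infty\ge2c_0\theta$ for all small $\theta$.

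The two potentials have the same derivative in $z$. Hence $\hat A_t$ is the same function of the configuration in both particle systems, and their drifts differ only by $\theta\nabla U$. Start both systems from $p_\infty^{\otimes N}$. By Girsanov's theorem, the relative entropy of their laws on $[0,t]$ is at most $CN\theta^2$. For $\theta=cN^{-1/2}$ with $c$ small, Pinsker's inequality shows that the probabilities of any event under the two laws differ by at most $1/2$. The events $\{|\hat A_t-A_t|_\infty<c_0\theta\}$ and $\{|\hat A_t-A_t^\theta|_\infty<c_0\theta\}$ are disjoint. So, for one of the two potentials, the error is at least $c_0\theta$ with probability at least $1/4$. This proves (b).\qed

\end{document}
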